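\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tg}[2]{\Z/#1\Z\times\Z/#2\Z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
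\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large torsion of elliptic curves with integral $j$-invariant]
      {Large torsion groups of elliptic curves\\ with integral $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hindry and Silverman proved that an elliptic curve $E$ with integral $j$-invariant over a
number field of degree $d$ has $O(d\log d)$ torsion points. The expected bound is
$O(d\log\log d)$. We prove the expected bound, with the optimal constant, for the groups
$\tg{m}{n}$ with $m\geq n^\delta$, for any fixed $0<\delta<1$. For curves without complex
multiplication we obtain a linear bound. It holds for every torsion group $G$, cyclic or not,
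unless the isogeny $E\to E/G$ raises the Faltings height by almost the largest possible amount.
That last case remains open. The proof combines Kato's theorem with Frobenius congruences in
the N\'eron--Tate pairing on a modular Jacobian.
\end{abstract}
\maketitle

\section{Introduction}

For $d\geq1$ let $\Phi(d)$ be the set of groups $E(K)_\tors$, where $E$ is an elliptic curve
over a number field $K$ of degree $d$. Merel \cite{merel} proved that this set is finite. It is
known for $d=1$ by Mazur \cite{mazur}, for $d=2$ by Kamienny, Kenku and Momose
\cite{kamienny,KM}, for $d=3$ by Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown
\cite{DEHMZ}, for $d=4$ by Derickx and Najman \cite{DN}, and for $d=5,6$ by Najman
\cite{N5,N6}. In this paper we ask how large the groups in $\Phi(d)$ can be as $d$ grows.

Following a question of Hindry and Silverman \cite{HS99}, one expects that
\begin{equation}\label{eq:conj}
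\#E(K)_\tors\ll d\log\log d\qquad(d\geq3);
\end{equation}
see \cite{CP18}. Breuer \cite{breuer} showed that curves with complex multiplication (CM) reach
this order of magnitude. Clark and Pollack proved \eqref{eq:conj} for CM curves \cite{CP15} and
found the optimal constant \cite{CP17}. For the much larger class of curves whose $j$-invariant
is an algebraic integer, Hindry and Silverman \cite{HS99} proved $\#E(K)_\tors\ll d\log d$.
Derickx and Stoll \cite{DS} obtained a linear bound for torsion of prime order, assuming
conjectures on the analytic ranks of newforms. Our main result is unconditional.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C(\delta)$ with the following property. Let $E$ be an
elliptic curve over a number field $K$ of degree $d$, with integral $j$-invariant and without
CM over $\Qbar$. If $E(K)$ contains $\tg{m}{n}$, where $m\mid n$ and $m\geq n^\delta$, then
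\[
mn\leq C(\delta)\,d.
\]
\end{theorem}

This is a special case of a theorem that also applies to cyclic groups. Write $h_F$ for the
stable Faltings height. Every finite subgroup $G$ of $E$ satisfies
$h_F(E/G)-h_F(E)\leq\frac12\log\#G$, with equality when the isogeny is \'etale at all finite
places. We show that a linear bound can fail only if this is almost an equality.

\begin{theorem}\label{thm:etale}
For every $\delta>0$ there is a constant $C'(\delta)$ with the following property. Let $E/K$ be
as in Theorem~\ref{thm:main}, and let $G\subseteq E(K)$ be a finite subgroup such that
\[
h_F(E/G)-h_F(E)\leq\bigl(\tfrac12-\delta\bigr)\log\#G.
\]
Then $\#G\leq C'(\delta)\,d$.
\end{theorem}

The argument of \cite{HS99} already gives a linear bound when the height of $E$ is at least a
multiple of $\log\#G$. The difficulty lies with curves of small height. These are controlled by
the following inequality, whose proof takes up most of the paper.

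\begin{theorem}\label{thm:height}
Let $E/K$ be as in Theorem~\ref{thm:main}, and let $G\subseteq E(K)$ be a subgroup of order
$N=Ad\geq2$, where $A\geq1$. Then, for an absolute constant $C$,
\[
h_F(E)+h_F(E/G)\geq\frac12\log N-C\Bigl(\frac{1+\log A}{A}\log N+\sqrt{\log N}\Bigr).
\]
\end{theorem}

Together with the results of Clark and Pollack, Theorem~\ref{thm:main} gives the exact upper
order of the groups that it covers.

\begin{corollary}\label{cor:limsup}
Fix $0<\delta<1$. Let $T_\delta(d)$ be the largest value of $mn$ such that $m\mid n$,
$m\geq n^\delta$, and $\tg{m}{n}$ is the torsion group of an elliptic curve with integral
$j$-invariant over a number field of degree $d$. Then
\[
\limsup_{d\to\infty}\frac{T_\delta(d)}{d\log\log d}=\frac{e^\gamma\pi}{\sqrt3}.
\]
\end{corollary}

We fall short of proving \eqref{eq:conj} for all curves with integral $j$-invariant, and we
prove nothing when $j$ is not integral. Remark~\ref{rem:limit} describes the case that escapes
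the method.

\subsection*{Outline of the proof and of the paper}
The pair $(E,G)$ gives a closed point $D$ of degree at most $d$ on a modular curve. As in the
global method of \cite[\S4]{DN}, which is due to Derickx and is also used in \cite[\S4]{N5}, we
apply Hecke operators to $D$ and use Kato's theorem. That method needs an integral operator of
small degree which kills the Mordell--Weil group, so it depends on knowing the newforms of
positive analytic rank. We use an operator with real coefficients, which needs no such
knowledge, and we replace linear equivalence by the N\'eron--Tate pairing. We estimate
\[
\sum_{k\geq1}\frac{e^{-2\pi k/uN}}{k}\,\pair{D}{T_kD}
\]
in two ways, where $u\geq1$ is a parameter. The ingredients are:
\begin{itemize}
\item Kato's theorem and the Godement--Jacquet functional equation, which show that the sum is
      small, with no loss depending on the level (Section~\ref{sec:rank0});
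\item a version of Mumford's inequality \cite{mumford} with an error term of size
      $(\log N)/\text{genus}$, and a sharp upper bound for the height of a single point; as in
      the work of Gross and Zagier \cite{GZ}, local heights are measured from a cusp
      (Section~\ref{sec:local});
\item the analogue for Hecke correspondences of Dobrowolski's congruence \cite{dobrowolski},
      through which the primes up to $N$ contribute about $-\deg D\cdot\log N$ to the sum
      (Section~\ref{sec:frob});
\item the action of Galois on isogeny trees, as in Elkies \cite{elkies}, which controls the
      common points of $D$ and $T_kD$ and is the only place where CM is excluded
      (Section~\ref{sec:frob}).
\end{itemize}
Curves of large height are treated in Section~\ref{sec:large}, and the results stated above are
proved in Section~\ref{sec:proof}.

\section{Notation and auxiliary results}\label{sec:prelim}

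All implied constants are absolute. We write $h(j)$ for the absolute logarithmic Weil height.
For a number field $L$, the symbol $\sum_v$ denotes the sum over the places of $L$ with the
weights $[L_v:\Q_v]/[L:\Q]$. The absolute values extend the usual ones on $\Q$.

Let $m\mid n$ with $n\geq5$. Put $N:=mn$ and
$G:=\frac1m\Z/\Z\times\frac1n\Z/\Z\subseteq(\Q/\Z)^2$. Let $Y$ be the fine moduli scheme over
$\Z[1/n]$ of pairs $(E,\iota)$, where $\iota:G\hookrightarrow E$ is an embedding. It is a smooth
curve, finite over the $j$-line \cite{KaM}. Let $X$ be the smooth compactification of $Y_\Q$,
and let $J:=\Pic^0(X)$. We do not fix the Weil pairing, so $X$ has $\varphi(m)$ geometric
components, which are permuted transitively by $\Gal(\Qbar/\Q)$. Each is a copy of $X_1(m,n)$,
and has degree
\[
\mu=\frac{mn^2}{2}\prod_{p\mid n}(1-p^{-2})\asymp mn^2
\]
over the $j$-line.

A cusp $c$ has a width $w_c$ and a parameter $q_c=q^{1/w_c}$. The widths of the cusps on one
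component add up to $\mu$. At every finite place, including those dividing $n$, the Tate curve
shows that $q_c$ identifies the connected component of $\{|j|>1\}$ containing $c$ with the open
unit disc.

For every $k\geq1$ we define
\[
T_k(E,\iota):=\sum_C\,(E/C,\ \iota\bmod C),
\]
where $C$ runs over the subgroups of $E$ of order $k$ with $C\cap\iota(G)=0$. These
correspondences are defined over $\Q$ and send cusps to cusps. They satisfy $T_{kk'}=T_kT_{k'}$
for coprime $k,k'$, and $\deg T_k\leq\sigma(k)$. We have $T_k=0$ if $\gcd(k,m)>1$. If $p\mid n$,
the subgroups occurring in $T_{p^a}$ are cyclic, so $T_{p^a}=T_p^a$, and $\deg T_p\leq p$.

By the Manin--Drinfeld theorem, the class of $x-c$ in $J(\Qbar)\otimes\R$ is the same for all
cusps $c$ on the component of $x$. We denote this class again by $x$, and extend the notation
linearly to divisors. We write $\pair{\,}{\,}$ for the N\'eron--Tate pairing. It is normalized
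as $\sum_v\pair{\,}{\,}_v$, where the local symbols satisfy $\pair{\ddiv f}{b}_v=\log|f(b)|_v$.
Points on different components are orthogonal.

The following known results will be used.

\begin{itemize}
\item (\emph{Faltings \cite[Lemma 5]{faltings}}) Let $\psi:E_1\to E_2$ be an isogeny of elliptic
      curves with everywhere good reduction. At each finite place write
      $\psi^*\omega_2=a_v\omega_1$ for N\'eron differentials $\omega_1,\omega_2$. Then
      \begin{equation}\label{eq:isog}
      h_F(E_2)-h_F(E_1)=\tfrac12\log\deg\psi+\sum_{v\nmid\infty}\log|a_v|_v.
      \end{equation}
\item (\emph{Silverman \cite[Proposition 2.1]{silverman}}) The height $h_F$ is bounded below,
      $12h_F(E)\leq h(j(E))+O(1)$, and $h(j(E))\ll1+|h_F(E)|$.
\item (\emph{Eichler--Shimura}) Every system of eigenvalues of the $T_\ell$, $\ell\nmid n$, on
      $H^0(X_\C,\Omega^1)$ belongs to a newform $f$ of weight $2$. The part of $J$ belonging to
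      the Galois orbit of $f$ is $\Q$-isogenous to a power of $A_f$.
\item (\emph{Kato \cite[Corollary 14.3]{kato}, Shimura \cite{shimura}}) If $A_f(\Q)$ is
      infinite, then $L(f^\sigma,1)=0$ for every conjugate $f^\sigma$ of $f$.
\item (\emph{Godement--Jacquet \cite[Theorem 13.8]{GJ}}) Let $\rho$ be the finite part of a
      unitary cuspidal representation of $\GL_2$ over $\Q$ generated by a holomorphic form of
      weight $2$. Let $\Psi$ be a Schwartz function on $M_2(\Af)$, and let
      $\widehat\Psi(x)=\int\Psi(y)e(\tr xy)\,dy$, where $e$ is the standard character of $\Af$.
      Put $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$. Then
      \begin{equation}\label{eq:GJ}
      \Gamma_\C(s)\!\int\!\Psi(g)|\!\det g|^s\rho(g)\,dg
      =\pm\Gamma_\C(2-s)\!\int\!\widehat\Psi(g)|\!\det g|^{2-s}\rho(g^{-1})\,dg .
      \end{equation}
      The integrals are over $\GL_2(\Af)$, and both sides continue to entire functions that are
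      bounded in vertical strips.
\item (\emph{Selberg \cite{selberg}}) On a congruence quotient of $\HH$, the spectrum of the
      Laplacian on the orthogonal complement of the constants lies in $[3/16,\infty)$.
\item (\emph{Mazur--Messing \cite[Chapter II]{MM}}) Let $p$ be nilpotent in a ring $R$, and let
      $I$ be an ideal with nilpotent divided powers. Two abelian schemes over $R$ with the same
      reduction modulo $I$ have canonically isomorphic universal vector extensions, by an
      isomorphism which is the identity modulo $I$.
\end{itemize}

\section{Curves of large height}\label{sec:large}

The following lemma is the argument of Hindry and Silverman \cite{HS99}, with the dependence on
the height kept.

\begin{lemma}\label{lem:HS}
Let $E$ be an elliptic curve with integral $j$-invariant $j$ over a number field $K$ of degree
$d$, and let $E(K)$ have a subgroup of order $N$. Then
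\[
N\ll d\Bigl(1+\frac{\log N}{\max(1,h(j))}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda_v$ be the N\'eron local heights of $E$. They are non-negative at the finite places,
since $j$ is integral. For an infinite place $v$ and $M$ distinct points $P_i$, Elkies'
inequality (see \cite[Appendix]{BP}) gives
\[
\sum_{i\neq i'}\lambda_v(P_i-P_{i'})\geq-O\bigl(M(1+\log M+\log^+|j|_v)\bigr).
\]
Choose an infinite place $v_0$ with $\log^+|j|_{v_0}\geq h(j)$. At $v_0$ write
$E(\C)=\C/(\Z+\tau\Z)$, with $\tau$ in the standard fundamental domain. By
\cite[Proposition 2.3]{HS88} we have
$\lambda_{v_0}(r_1+r_2\tau)\gg\max(1,\log|j|_{v_0})$ whenever $0<\max(|r_1|,|r_2|)\leq1/24$. By
the pigeonhole principle, the subgroup contains $M\geq N/24^2$ points whose differences all have
this form. These differences are torsion points, so their local heights add up to zero. The
place $v_0$ has weight at least $1/d$, and therefore
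\[
\frac{M(M-1)}{d}\max(1,h(j))\ll M\bigl(1+\log M+h(j)\bigr).\qedhere
\]
\end{proof}

\section{The rank zero relation}\label{sec:rank0}

For $u\geq1$ and $k\geq1$ put
\[
\theta_k:=\frac{e^{-2\pi k/uN}}{k}.
\]
The operator $\sum\theta_kT_k$ approximates multiplication by $L(f,1)$, so it almost kills
$J(\Q)$. It is essential that the constant in the following estimate is absolute, also on the
oldforms.

\begin{proposition}\label{prop:kato}
For every $Q\in J(\Q)\otimes\R$ we have
\[
\Bigl|\sum_{k\geq1}\theta_k\pair{Q}{T_kQ}\Bigr|\ll e^{-2\pi u}\pair QQ.
\]
\end{proposition}

Let $S:=H^0(X_\C,\Omega^1)$, with the Petersson inner product. Let $T_k$ act on $S$ by pull-back,
and let $T_k^\dagger$ be its adjoint. For $y>0$ put $\Theta(y):=\sum_kT_k^\dagger e^{-2\pi ky}$.

\begin{lemma}\label{lem:theta}
For every $y>0$ the operator norm of $\Theta(y)$ satisfies
\[
\|\Theta(y)\|\leq\frac1{Ny^2}\sum_{k\geq1}k^4e^{-2\pi k/Ny}.
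\]
\end{lemma}

\begin{proof}
Put $M:=M_2(\widehat\Z)$, $\cK_0:=\GL_2(\widehat\Z)$ and $t:=\operatorname{diag}(m,n)$. We give
$\cK_0$ volume $1$. The elements of $M$ that fix $G$ pointwise form the set $1+Mt$. Let $\Psi$
be its characteristic function, and let $\cK:=\cK_0\cap(1+Mt)$. Then $S$ is an orthogonal sum of
spaces $\rho^{\cK}$, with $\rho$ as in \eqref{eq:GJ}. We work on one of them.

Let $M_k:=\{g\in M:|\det g|=1/k\}$. Sending $g$ to its kernel on $(\Q/\Z)^2$ is a bijection from
$\cK\backslash(M_k\cap(1+Mt))$ to the set of subgroups of order $k$ that meet $G$ trivially. It
is surjective because any two embeddings of $G$ in $(\Q/\Z)^2$ differ by an element of $\cK_0$.
The operator $T_k$ is the sum of the $\rho(g^{-1})$ over these cosets. Hence
\[
\sum_kT_k^\dagger k^{-s}=\frac1{\vol\cK}\int\Psi(g)|\det g|^s\rho(g)\,dg.
\]
The function $\widehat\Psi$ is supported on $t^{-1}M$, where it equals $N^{-2}e(\tr x)$. We
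substitute $g=t^{-1}a$ on the right of \eqref{eq:GJ} and use $|\det t^{-1}|=N$. This gives
\[
\Gamma_\C(s)\sum_kT_k^\dagger k^{-s}=\pm N^{1-s}\,\Gamma_\C(2-s)\sum_kR_k\,k^{s-2},
\]
where
\[
R_k:=\frac1{N\vol\cK}\int_{M_k}e\bigl(\tr(t^{-1}a)\bigr)\rho(a^{-1}t)\,da.
\]
By Mellin inversion $\Theta(y)=\pm(Ny^2)^{-1}\sum_kR_ke^{-2\pi k/Ny}$. It remains to prove
$\|R_k\|\leq k^4$.

The set $M_k$ is a union of $\sigma(k)\leq k^2$ cosets $b\cK_0$, and we may take $b_p=1$ for
$p\nmid k$. As $\rho$ is unitary, it suffices to prove that
\begin{equation}\label{eq:gauss}
\Bigl\|\int_{\cK_0}e\bigl(\tr(t^{-1}b\kappa)\bigr)\rho(\kappa^{-1})\,d\kappa\Bigr\|
\leq Nk^2\vol\cK.
\end{equation}
This norm is at most the norm of the same integral in the regular representation of $\cK_0$.
There it is the integral operator with kernel $e(\tr(t^{-1}\alpha(\kappa_2)\beta(\kappa_1)))$,
where
\[
\alpha(\kappa):=b\kappa^{-1}\in M/tM,\qquad\beta(\kappa):=\kappa\in M/Mt.
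\]
The pairing $e(\tr(t^{-1}\alpha\beta))$ between these two groups of order $N^2$ is perfect, so
its matrix has operator norm $N$. The left side of \eqref{eq:gauss} is therefore at most
$N\sqrt{v_\alpha v_\beta}$, where $v_\alpha$ and $v_\beta$ are the largest volumes of fibres of
$\alpha$ and $\beta$.

The non-empty fibres of $\beta$ are cosets of $\cK$, so $v_\beta=\vol\cK$. A fibre of $\alpha$
is a product of local fibres. For $p\nmid k$ the local fibre is a coset of the transpose of
$\cK_p$. For $p\mid k$, the inverses of its elements lie in a coset of $b_p^{-1}tM_2(\Z_p)$,
which has additive measure $|N/k|_p^2$. The group $\GL_2(\Z_p)$ has additive measure at least
$3/8$, and $\vol\cK_p\geq|N|_p^2$. So the local fibre has volume at most
$\frac83|k|_p^{-2}\vol\cK_p$. It follows that $v_\alpha\leq k^4\vol\cK$, which proves
\eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kato}]
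Let $\varepsilon\in\End_\Q(J)\otimes\Q$ be the central idempotent that cuts out the isotypic
components of positive rank. Then $\varepsilon Q=Q$. By Kato's theorem, $\varepsilon S$ is a sum
of spaces $\rho^\cK$ whose newforms $f$ have $L(f,1)=0$. On such a space
\[
\sum_kT_kk^{-s}=L^{(n)}(f,s)\prod_{p\mid n}(1-T_pp^{-s})^{-1},
\]
where $L^{(n)}$ is the $L$-function without its Euler factors at the primes dividing $n$.

We claim that $p$ is not an eigenvalue of $T_p$ for $p\mid n$. This is clear if $p\mid m$.
Otherwise, suppose that $T_p\omega=p\omega$ with $\omega\neq0$. Let the pointwise hyperbolic norm
of $\omega$ take its maximum at $z=(\C/(\Z+\tau\Z),\iota)$. Since $\deg T_p=p$, the same value is
taken at every point of $T_p^az$, for all $a$. One of the points $1/p^a$ and $\tau/p^a$
generates a subgroup that meets $\iota(G)$ trivially, and the corresponding quotients leave
every compact set as $a\to\infty$. This is impossible, because the norm of $\omega$ tends to $0$
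at the cusps.

The Dirichlet series therefore vanishes at $s=1$, and so does its adjoint. In other words,
$\int_0^\infty\Theta(y)\,dy=0$ on $\varepsilon S$. On this space we get
\[
\sum_k\theta_kT_k^\dagger=2\pi\int_{1/uN}^\infty\Theta(y)\,dy=-2\pi\int_0^{1/uN}\Theta(y)\,dy.
\]
By Lemma~\ref{lem:theta} this operator has norm at most $\sum_kk^3e^{-2\pi ku}\ll e^{-2\pi u}$.

Put $\eta:=\varepsilon\sum\theta_kT_k\in\End(J)\otimes\R$. The Rosati involution gives the adjoint
for both the Petersson and the N\'eron--Tate pairing, and $\End(J)\otimes\R$ acts faithfully on
$S$. So the norm of $\eta$ on $J(\Q)\otimes\R$ is at most its norm on $S$. The proposition
follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Local heights}\label{sec:local}

Let $x,y\in Y(\Qbar)$ lie on the same component and have integral $j$-invariants. We work over a
number field $L$ over which $x$, $y$ and all the cusps are rational and the two elliptic curves
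have everywhere good reduction. For $x\neq y$ and a finite place $v\nmid n$, let $i_v(x,y)\geq0$
be the local intersection number on the smooth model $Y$. It equals $-\log|s(x)-s(y)|_v$ if $x$
and $y$ lie in one residue disc with coordinate $s$, and it is $0$ otherwise. Put
\[
i(x,y):=\sum_{v\nmid n\infty}i_v(x,y),\qquad
\epsilon(x,y):=\frac{\log N+h(j(x))+h(j(y))}{\mu}.
\]

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item If $x\neq y$, then $\pair xy\leq-i(x,y)+O(\epsilon(x,y))$.
\item If $x=(E,\iota)$ and $E':=E/\iota(G)$, then
\[
\pair xx\leq h_F(E)+h_F(E')+\tfrac12\log N+O\bigl(\log\log N+\epsilon(x,x)\bigr).
\]
\end{enumerate}
\end{proposition}

Let $c$ be a cusp on the component of $x$. For a place $v$, let $g_{c,v}(x,\cdot)$ be the function
on the analytification of that component which is harmonic away from $x$ and $c$, has the
singularity $-\log|\xi|_v$ at $x$, and equals $\log|q_c|_v+o(1)$ near $c$. Here $\xi$ is a fixed
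local parameter at $x$, defined over $L$. At the finite places we use potential theory on
Berkovich curves \cite{thuillier}. We also put
\[
g_{c,v}(x,x):=\lim_{z\to x}\bigl(g_{c,v}(x,z)+\log|\xi(z)|_v\bigr).
\]
Then $-g_{c,v}(x,y)$ is the local symbol of $x-c$ and $y-c$, regularized by the cotangent vectors
$dq_c$ and $d\xi$. So $\pair xy=-\sum_vg_{c,v}(x,y)$, also when $x=y$; see \cite[\S5]{gross}. We
average this over the cusps of the component:
\begin{equation}\label{eq:decomp}
\pair xy=-\sum_vg_v(x,y),\qquad g_v:=\sum_c\frac{w_c}{\mu}\,g_{c,v}.
\end{equation}

The Kodaira--Spencer isomorphism identifies the cotangent space of $Y$ at $x=(E,\iota)$ with
$\omega_E^{\otimes2}$. The N\'eron lattices and the Faltings metrics thus give norms
$\|d\xi\|_v$, and
\begin{equation}\label{eq:KS}
\sum_v\log\|d\xi\|_v=-2h_F(E).
\end{equation}
At an infinite place $\|d\xi\|_v$ is an absolute constant times the hyperbolic norm.

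\subsection{The finite places}

\begin{lemma}\label{lem:disc}
Let $v$ be finite. Then $g_{c,v}(x,\cdot)\geq0$ on $\{|j|_v\leq1\}$. Let $\phi$ be a non-constant
analytic map from a disc $\{|s|<r\}$ to $\{|j|_v\leq1\}$, with $\phi(0)=x$. Then
$g_{c,v}(x,\phi(s))\geq\log(r/|s|)$ whenever $\phi(s)\neq x$.
\end{lemma}

\begin{proof}
A harmonic function on an open disc is constant. So $g_{c,v}(x,\cdot)=\log|q_c|_v$ on the disc
$|q_c|_v<1$, and this function vanishes at the boundary point of the disc. It is superharmonic
elsewhere, so it is non-negative outside the disc by the minimum principle. The second assertion
follows from the minimum principle for the superharmonic function $g_{c,v}(x,\phi(s))+\log|s|$.
\end{proof}

We need a large disc around $x$, also at the primes dividing $n$. Let $\psi:E\to E'$ be the
quotient by $\iota(G)$, and let $\widehat\psi$ be the dual isogeny. At a finite place $v$ write
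$\widehat\psi^*\omega=a_v\omega'$, where $\omega,\omega'$ are N\'eron differentials of $E,E'$.
For $v$ above $p$ put
\[
r_v:=\begin{cases}1&\text{if }p\nmid n,\\ |a_v|_v\,p^{-1/(p-1)}&\text{if }p\mid n.\end{cases}
\]

\begin{lemma}\label{lem:radius}
For every finite place $v$ we have $g_{c,v}(x,x)\geq\log\|d\xi\|_v+\log r_v$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of $L_v$. Let $\cE/\cO[[s]]$ be a deformation of $E/\cO$ whose
Kodaira--Spencer map is an isomorphism. By Lemma~\ref{lem:disc} it suffices to extend each
$P\in\iota(G)$ to an $n$-torsion section of $\cE$ over every closed disc of radius less than
$r_v$. If $p\nmid n$ this is possible because $\cE[n]$ is \'etale.

Let $p\mid n$. After enlarging $L_v$, take $\varpi\in\cO$ with $0<|\varpi|_v<r_v$, and put
$R:=\cO\langle s/\varpi\rangle$. The ideal $sR$ has topologically nilpotent divided powers. So
the $p$-adic completions of the universal vector extensions $\cE_R^\natural$ and $E_R^\natural$
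are isomorphic. Composing with the projection to $\cE_R$ gives a homomorphism
$\chi:E_R^\natural\to\cE_R$ of $p$-adic formal groups, which modulo $s$ is the projection to $E$.

The vector part of $E^\natural$ is $\omega_E$. The restriction of $\chi$ to it is trivial modulo
$s$, so it takes values in the formal group of $\cE$. Its logarithm is an additive power series,
hence linear. Thus $\chi(b\omega)=\exp(b\lambda)$ for some $\lambda\in sR$ and all $b\in\cO$.

Lift $P$ to $P^\natural\in E^\natural(\cO)$, and write $nP^\natural=b\omega$. The map
$\psi^\natural:E^\natural\to E'^\natural$ acts on the vector parts as $\widehat\psi^*$. Since
$\psi(P)=0$, we have $\psi^\natural(P^\natural)=b'\omega'$ with $b'\in\cO$. Multiplying by $n$
gives $ba_v=nb'$, so $|b/n|_v\leq|a_v|_v^{-1}$. It follows that $|b\lambda/n|<p^{-1/(p-1)}$ on
the disc $|s|\leq|\varpi|_v$. Hence
\[
\chi(P^\natural)-\exp(b\lambda/n)
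\]
is a section of $\cE$ over this disc. It is killed by $n$, and it equals $P$ at $s=0$.
\end{proof}

\subsection{The infinite places}
Put $\mathsf y(z):=\max(1,\log|j(z)|_v)$.

\begin{lemma}\label{lem:arch}
Let $v$ be infinite, and put $\epsilon_v:=(\log N+\mathsf y(x)+\mathsf y(y))/\mu$. If $x\neq y$,
then $g_v(x,y)\geq-O(\epsilon_v)$. If $x=y$, then
$g_v(x,x)\geq\log\|d\xi\|_v-O(1+\epsilon_v)$.
\end{lemma}

\begin{proof}
The component of $Y(\C)$ containing $x$ is a congruence quotient $\Gamma\backslash\HH$ of area
$\pi\mu/3$. Let $p_\tau(z,z')$ be its heat kernel at time $\tau$, and let
\[
\cG(z,z'):=2\pi\int_0^\infty\Bigl(p_\tau(z,z')-\frac3{\pi\mu}\Bigr)d\tau
\]
be its Green function, which we extend bilinearly to measures. Comparison with $\PSL_2(\Z)$
gives $p_1(z,z)\ll\mathsf y(z)$. By Selberg's bound, the integrand is
$O\bigl(e^{-3\tau/16}\sqrt{\mathsf y(z)\mathsf y(z')}\bigr)$ for $\tau\geq1$. Hence
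\begin{equation}\label{eq:green}
\cG(z,z')\geq2\pi\int_0^{\tau_0}p_\tau(z,z')\,d\tau-O(\tau_0/\mu),\qquad
\tau_0:=6\log\bigl(\mu\,\mathsf y(z)\mathsf y(z')\bigr).
\end{equation}
The integral in \eqref{eq:green} is non-negative. Since $p_\tau$ dominates the heat kernel of
$\HH$, it is also at least $-\log\operatorname{dist}(z,z')-O(1)$. So both assertions will follow
from
\begin{equation}\label{eq:compare}
g_v(x,z)\geq\cG(x,z)-O\bigl((\log N+\mathsf y(x)+\mathsf y(z))/\mu\bigr).
\end{equation}

Let $\nu_c$ be the uniform probability measure on the horocycle $|q_c|=e^{-4\pi/w_c}$. Put
$\phi_c:=-\log|q_c|-4\pi/w_c$ inside this horocycle, and $\phi_c:=0$ outside. Then
\begin{equation}\label{eq:gc}
g_{c,v}(x,z)=\cG(\delta_x-\nu_c,\ \delta_z-\nu_c)-\phi_c(x)-\phi_c(z)-\frac{4\pi}{w_c}.
\end{equation}
Indeed, as functions of $z$ both sides are harmonic with the same singularities. Since $\phi_c$
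is a potential of $\delta_c-\nu_c$, the first term on the right tends to $\phi_c(x)$ as $z\to c$.
So the right side is $\log|q_c(z)|+o(1)$ near $c$.

We average \eqref{eq:gc} with the weights $w_c/\mu$ and estimate the terms in turn.
\begin{itemize}
\item The $\phi_c$ have disjoint supports, so $\sum_cw_c\phi_c(z)\ll\mathsf y(z)$.
\item The measure $\sum_cw_c\nu_c$ is the pull-back of the probability measure on the horocycle
      of height $2$ in $\PSL_2(\Z)\backslash\HH$. So $\sum_cw_c\,\cG(\cdot,\nu_c)$ is the
      pull-back of the potential of that measure. This is a fixed function, and it is bounded
      above.
\item The heat kernel of $\HH$, integrated from a point of the line of height $2$ along that
      line, gives $2e^{-\tau/4}/\sqrt{4\pi\tau}$. Keeping only the stabilizer of $c$ in the sum
      over $\Gamma$ that defines $p_\tau$, we get
      \[
      p_\tau(\nu_c,\nu_c)\geq\frac2{w_c}\cdot\frac{e^{-\tau/4}}{\sqrt{4\pi\tau}}.
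      \]
      The last factor has integral $1$ over $(0,\infty)$. So \eqref{eq:green} gives
      $\cG(\nu_c,\nu_c)\geq4\pi/w_c-O((\log N)/\mu)$, which cancels the constant in
      \eqref{eq:gc}.
\end{itemize}
These three estimates prove \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Note that $\sum_{v\mid\infty}\epsilon_v\ll\epsilon(x,y)$. Let $x\neq y$. Lemma~\ref{lem:disc}
gives $g_v(x,y)\geq0$ at all finite places. Applied to the residue disc of $x$, it gives
$g_v(x,y)\geq i_v(x,y)$ for $v\nmid n$. So (1) follows from \eqref{eq:decomp} and
Lemma~\ref{lem:arch}.

For (2), Lemmas~\ref{lem:radius} and~\ref{lem:arch} together with \eqref{eq:KS} give
\[
\pair xx\leq2h_F(E)-\sum_{v\nmid\infty}\log|a_v|_v+\sum_{p\mid n}\frac{\log p}{p-1}
+O(1+\epsilon(x,x)).
\]
The sum over $p\mid n$ is $O(\log\log N)$. By \eqref{eq:isog} applied to $\widehat\psi$, we have
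$-\sum_v\log|a_v|_v=h_F(E')-h_F(E)+\frac12\log N$.
\end{proof}

\section{Frobenius congruences and isogenous conjugates}\label{sec:frob}

In this section $x=(E,\iota)\in Y(\Qbar)$ is a point of degree $d\leq N$, where $E$ has integral
$j$-invariant and no CM. Let $D$ be the sum of the conjugates of $x$. We extend $i(\,,\,)$
bilinearly to divisors with disjoint supports.

\begin{lemma}\label{lem:frob}
Let $\ell\nmid n$ be a prime such that $D$ and $T_\ell D$ have disjoint supports. Then
$i(D,T_\ell D)\geq d\log\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ and $\mathcal D'$ be the relative Cartier divisors on $Y_{\Z_\ell}$ that extend
$D$ and $T_\ell D$. They are finite and flat over $\Z_\ell$, because the $j$-invariants are
integral. Let $x'$ be a point of $D$ over $\Qbar_\ell$. A point of order $\ell$ in the formal
group of its elliptic curve generates a subgroup that reduces to the kernel of Frobenius. So
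some point of $T_\ell x'$ reduces to the Frobenius image of the reduction of $x'$.

Frobenius permutes the geometric points of $\mathcal D_{\F_\ell}$ and preserves their
multiplicities. Hence $\mathcal D'_{\F_\ell}\geq\mathcal D_{\F_\ell}$. The scheme
$\mathcal D\cap\mathcal D'$ therefore contains $\mathcal D_{\F_\ell}$, whose coordinate ring has
$\ell^d$ elements.
\end{proof}

Since $T_kD$ is defined over $\Q$, we can write
\[
T_kD=c_kD+D_k,
\]
with $D_k$ effective and disjoint from $D$. We have $c_1=1$. We show that the large $k$ with
$c_k\neq0$ are negligible. This would be false for a CM curve.

\begin{lemma}\label{lem:conj}
There are a set $\Sigma$ of $O(\log^2N)$ primes and a number $k_0$ with $1\leq k_0\leq N^2$ and
$\log k_0\ll\sqrt{\log N}$, such that the following hold.
\begin{enumerate}
\item If $k\leq N^2$ and $c_k\neq0$, then $k$ has even valuation at every prime outside $\Sigma$.
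\item $\sum_{k_0<k\leq N^2}c_k/k\leq1/\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $E$ has no CM, its isogeny class over $\Qbar$ is the restricted product of the vertex sets of
the Bruhat--Tits trees $\mathcal T_p$. Two curves $E_1,E_2$ in it are joined by a cyclic isogeny
which is unique up to sign. Its degree is
$\Delta(E_1,E_2)=\prod_pp^{\operatorname{dist}_p(E_1,E_2)}$. The group $H$ of all
$\sigma\in\Gal(\Qbar/\Q)$ such that $E^\sigma$ is isogenous to $E$ preserves $\Delta$, so it acts
on each tree.

For a set $\Pi$ of primes, let $H_\Pi$ consist of the $\sigma\in H$ for which all prime factors
of $\Delta(E,E^\sigma)$ lie in $\Pi$. This is a subgroup, of index at most $d$ in
$\Gal(\Qbar/\Q)$. Start with $\Pi=\emptyset$. As long as there is a
$\sigma\in H\setminus H_\Pi$ with $\Delta(E,E^\sigma)\leq N^2$, add the prime factors of this
degree to $\Pi$. Each step adds $O(\log N)$ primes and at least halves the index. Let $\Sigma$ be
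the final set. It has $O(\log^2N)$ elements.

Let $b(k)$ be the number of isomorphism classes of conjugates $E^\sigma$ with
$\Delta(E,E^\sigma)=k$. The $H$-orbit of $E$ in $\mathcal T_p$ is finite, so it lies on a sphere
around a vertex or the midpoint of an edge. A path of length $a$ from $E$ to another point of
this sphere runs towards the centre for its first half. Its first $\lceil a/2\rceil$ edges are
therefore determined, and there are at most $p$ choices for each of the others. Hence
\[
b(k)\leq\prod_{p^a\|k}p^{\lfloor a/2\rfloor}.
\]

We count the pairs $(x',C)$ with $x'\in D$, $\#C=k$ and $x'/C\in D$. There are $dc_k$ of them,
and by transitivity of the Galois action exactly $c_k$ of them have $x'=x$. Every isogeny is a
multiple of a cyclic one, so $c_k\leq\sum_{a^2\mid k}b(k/a^2)$. This proves (1). It also gives
\[
\sum_{k\leq N^2}\frac{c_k}{k^{7/8}}\leq\zeta(7/4)\prod_{p\in\Sigma}\frac{1+p^{-7/8}}{1-p^{-3/4}}
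\leq\exp\Bigl(O\bigl(1+(\#\Sigma)^{1/4}\bigr)\Bigr)\leq\exp\bigl(O(\sqrt{\log N})\bigr).
\]
The sum in (2) is at most $k_0^{-1/8}$ times this one, so a suitable $k_0$ exists.
\end{proof}

\begin{proposition}\label{prop:gain}
Let $N$ be sufficiently large and let $1\leq u\leq1+\log N$. Put $W:=\sum_{k\leq k_0}c_k/k$, so
that $W\geq1$. Then
\[
\sum_{k\geq1}\theta_kc_k\leq W+O(1/\log N),\qquad
\sum_{k\geq1}\theta_k\,i(D,D_k)\geq dW\bigl(\log N-O(\sqrt{\log N})\bigr).
\]
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:conj}(2). The terms with $k>N^2$ are
negligible, since $c_k\leq\sigma(k)$ and $\theta_k$ decays exponentially.

For the second, let $k\leq k_0$ with $c_k\neq0$. Let $\ell\leq N/k$ be a prime with
$\ell\notin\Sigma$ and $\ell\nmid nk$. By Lemma~\ref{lem:conj}(1) we have $c_\ell=0$. Since
$T_{k\ell}D=T_\ell T_kD\geq c_kT_\ell D$, we get $D_{k\ell}\geq c_kT_\ell D$. Now
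Lemma~\ref{lem:frob} gives
\[
i(D,D_{k\ell})\geq c_k\,d\log\ell.
\]
Different pairs $(k,\ell)$ give different products $k\ell$, because $\ell$ is the only prime
outside $\Sigma$ at which $k\ell$ has odd valuation.

For each $k$ we have excluded $O(\log^2N)$ primes, and they contribute $O(\log\log N)$ to
$\sum(\log\ell)/\ell$. We also have $\theta_{k\ell}\geq1/k\ell-2\pi/N$. The estimates of Mertens
and Chebyshev therefore give
\[
\sum_\ell\theta_{k\ell}\log\ell\geq\frac1k\bigl(\log(N/k)-O(\log\log N)\bigr).
\]
We multiply by $c_kd$ and sum over $k\leq k_0$. All the remaining terms are non-negative.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Since $h_F$ is bounded below, we may assume that $N$ is large and that $h_F(E)\leq\log N$. Write
$G\simeq\tg mn$ with $m\mid n$, and let $x\in Y(K)$ be the point given by $E$ and a choice of
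this isomorphism. The function $(1+\log A)/A$ is decreasing for $A\geq1$, so we may assume that
$x$ has degree exactly $d$. We use the notation of Section~\ref{sec:frob} and take
$u:=1+\log A$. Put
\[
\Lambda:=h_F(E)+h_F(E/G)+\tfrac12\log N,
\]
so that $0\leq\Lambda\ll\log N$.

By \eqref{eq:isog}, every point $y$ of $T_kD$ has $h(j(y))\ll\log(Nk)$. The divisor $D$ has
$d/\varphi(m)$ points on each component, and $T_kD$ has degree $d\deg T_k$. We apply
Proposition~\ref{prop:local} to all pairs of points on a common component and obtain
\begin{equation}\label{eq:single}
\pair{D}{T_kD}\leq dc_k\bigl(\Lambda+O(\log\log N)\bigr)-i(D,D_k)
+O\Bigl(\frac{d^2\deg T_k\,\log(Nk)}{\varphi(m)\mu}\Bigr).
\end{equation}
For $k=1$ this gives $\pair DD\ll d\log N$.

For $Z\geq N\geq m^2$ we have
\[
\sum_{k\leq Z}\frac{\deg T_k}{k}
\leq\sum_{a\leq Z}\frac1a\,\#\{b\leq Z/a:\gcd(b,m)=1\}\ll\frac{\varphi(m)}{m}Z.
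\]
As $m\mu\asymp N^2$, the last terms of \eqref{eq:single}, weighted by $\theta_k$, add up to
$O(d^2u(\log N)/N)$. So Proposition~\ref{prop:gain} gives
\[
\sum_k\theta_k\pair{D}{T_kD}\leq dW\bigl(\Lambda-\log N+O(\sqrt{\log N})\bigr)
+O\Bigl(\frac uA\,d\log N\Bigr).
\]
On the other hand, the class of $D$ lies in $J(\Q)\otimes\R$. By Proposition~\ref{prop:kato},
the left side is $O(e^{-2\pi u}d\log N)$, and $e^{-2\pi u}\leq1/A$. We divide by $dW\geq d$ and
get
\[
\Lambda-\log N\geq-O\Bigl(\frac uA\log N+\sqrt{\log N}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:etale} and~\ref{thm:main}]
Let $N=\#G$. We may assume that $N\geq d$ and that $N$ is large in terms of $\delta$. If
$h_F(E)\geq\frac\delta4\log N$, then $h(j(E))\geq\delta\log N$, and Lemma~\ref{lem:HS} gives
$N\ll(1+1/\delta)d$. Otherwise the hypothesis gives
\[
h_F(E)+h_F(E/G)\leq\Bigl(\frac12-\frac\delta2\Bigr)\log N.
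\]
Theorem~\ref{thm:height} then shows that $(1+\log A)/A\gg\delta$, where $A=N/d$. So $A$ is
bounded in terms of $\delta$. This proves Theorem~\ref{thm:etale}.

Now let $G\simeq\tg mn$ with $m\geq n^\delta$. Then $G\supseteq E[m]$, so $E/G$ is the quotient
of $E/E[m]\simeq E$ by a group of order $n/m$. By \eqref{eq:isog},
\[
h_F(E/G)-h_F(E)\leq\frac12\log N-\log m\leq\Bigl(\frac12-\frac\delta2\Bigr)\log N.
\]
Theorem~\ref{thm:main} follows with $C(\delta)=C'(\delta/2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limsup}]
Clark and Pollack \cite{CP17} proved that the largest torsion order of a CM curve in degree $d$,
divided by $d\log\log d$, has upper limit $e^\gamma\pi/\sqrt3$. By Theorem~\ref{thm:main} the
curves without CM contribute only $O_\delta(d)$. This gives the upper bound.

For the lower bound, let $m$ be the product of the primes up to a large bound. Let $\chi$ be the
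quadratic character of $\Q(\sqrt{-3})$. Consider a point of $Y$ with $n=m$ and $j=0$. The
absolute Galois group of $\Q(\sqrt{-3})$ acts on it through $(\Z[\zeta_3]/m)^\times$ modulo the
six units. So its degree is at most
\[
d_m:=\frac{m^2}{3}\prod_{p\mid m}\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi(p)}p\Bigr).
\]
By Mertens' theorem, $m^2/(d_m\log\log d_m)$ tends to
$3e^\gamma L(1,\chi)=e^\gamma\pi/\sqrt3$. The torsion group $\tg{m'}{n'}$ of the corresponding
curve has $m\mid m'$, and $m'n'\ll m^2$ by the upper bound for CM curves. Hence
$m'\geq n'^{\,\delta}$ once $m$ is large.
\end{proof}

\begin{remark}\label{rem:limit}
Consider a sequence of curves with integral $j$-invariant and without CM, having subgroups
$G\simeq\tg mn$ of order $N$ with $N/d\to\infty$. Our results show that
\[
m=N^{o(1)},\qquad h_F(E)=o(\log N),\qquad h_F(E/G)=\bigl(\tfrac12+o(1)\bigr)\log N.
\]
The model case is a point of prime order $N$ whose reduction is non-zero at every prime above
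$N$. There the height $\Lambda$ of the point and the gain from the Frobenius congruences are both
$(1+o(1))\log N$, so the argument gives no contradiction. Proving \eqref{eq:conj} for all
integral $j$ requires a further idea in this case.
\end{remark}

\end{document}
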